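\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Zb}{\overline{\mathbb Z}}
\renewcommand{\H}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\bG}{\mathbf\Gamma}
\newcommand{\ba}{\mathbf a}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
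\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\diag}{diag}

\title[Integrality of critical $L$-values]{Pullbacks of Eisenstein series from $U(3,3)$\\ and\\ integrality of critical $L$-values for $GSp(4)\times GL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a genus two Siegel cusp eigenform of weight $(k_1,k_2)$ and $g$ an elliptic cusp eigenform of weight $\ell$, with $k_1-k_2+3\le\ell\le k_1+k_2-3$. They may have any characters and any levels dividing an integer $N$. We prove a pullback formula for Eisenstein series on $U(3,3)$ attached to arbitrary imaginary quadratic orders. We deduce that the critical values $L^N(m,F\times g\times\chi)$, for $m\ge\frac12$ and $\chi$ a character modulo $N$, are integral with respect to the canonical periods of $F$ and $g$ at every prime $p\nmid N$ with $p>2k_1$. At the other primes $p\nmid N$ the denominators are bounded in terms of $k_1$ alone. We also obtain congruences between the twists.
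\end{abstract}

\maketitle

\section*{Introduction}

Deligne's conjecture predicts that a critical value of a motivic $L$-function becomes algebraic after division by a suitable period. Once this is known, two finer questions arise.
\begin{enumerate}
\item How large can the denominator of this algebraic number be?
\item Do twists by congruent characters have congruent values?
\end{enumerate}
We treat both questions, away from the level, for the degree eight $L$-function of $GSp(4)\times GL(2)$.

Let $F$ be a genus two Siegel cusp form of weight $\det^{k_2}\otimes\mathrm{Sym}^r$, and put $k_1=k_2+r$. Let $g=\sum b(n)e(n\tau)$ be an elliptic cusp form of weight $\ell$. Let $N$ be any common multiple of their levels, and suppose that both are Hecke eigenforms away from $N$; see Section~\ref{s:statement} for the precise setting. Throughout the paper $\kappa$ is an integer with
$$3\le\kappa\le\min(\ell-r,\ k_1+k_2-\ell),\qquad \kappa\equiv\ell+r\pmod 2,$$
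and we put
$$m=\frac\kappa2-1,\qquad d=4m+k_1+k_2+\ell-4 .$$
For $r+3\le\ell\le k_1+k_2-3$, these $m$ are all the critical points at or to the right of the centre $\frac12$. Write $L^N(s,F\times g)=\sum\lambda_nn^{-s}$ for the Euler product over the primes not dividing $N$. For $\fa\in(\Z/N)^\times$ put
$$L(s,F\times g;\fa)=\sum_{n\equiv\fa\ (N)}\lambda_nn^{-s}.$$

Let $\Zb$ be the ring of algebraic integers. Let $\Omega(F)$ be the $\Zb$-module of all Petersson products $\langle F,G\rangle$, where $G$ runs over the modular forms with the weight, group and character of $F$ and with Fourier coefficients in $\Zb$. Define $\Omega(g)$ in the same way. Our main result is the following.\bigskip

\textbf{Theorem~\ref{t:main}.} \emph{There is a positive integer $C$, depending only on $k_1$ and divisible only by primes less than $2k_1$, with the following property. If the Fourier coefficients of $F$ generate the unit ideal of $\Zb$ and $b(1)=1$, then for every $\fa$}
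$$C\,\pi^{-d}L(m,F\times g;\fa)\in\Zb[1/N]\cdot\Omega(F)\,\Omega(g).$$

Suppose that $g$ is a newform and that $\Omega(F)\subset\overline\Q\langle F,F\rangle$. The second condition holds whenever $F$ is determined up to a scalar by its eigenvalues. By results of Garrett~\cite{gar} and Harris~\cite{har}, it also holds in the setting of~\cite{saha}. Then $\Omega(F)$ is generated by the canonical period $\langle F,F\rangle/\eta_F$. Here $\overline{\eta_F}\in\Zb$ is the largest modulus of a congruence between $F$ and a modular form orthogonal to $F$, cuspidal or not. The same holds for $g$.\bigskip

\textbf{Corollary~\ref{c:main}.} \emph{In this situation, for a Dirichlet character $\chi$ modulo $N$, put
$$\mathcal A(\chi)=C\,\eta_F\,\eta_g\,\frac{L^N(m,F\times g\times\chi)}{\pi^d\langle F,F\rangle\langle g,g\rangle}.$$
Then
\begin{enumerate}
\item $\mathcal A(\chi)\in\Zb[1/N]$;
\item if $\chi\equiv\chi'$ modulo an ideal $I$ of $\Zb[1/N]$, then $\mathcal A(\chi)\equiv\mathcal A(\chi')\pmod I$.
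\end{enumerate}}\bigskip

Enlarging $N$ changes neither $C$ nor the periods, so these statements cover all Dirichlet twists uniformly.

Our starting point is the theorem of Saha~\cite{saha}. He takes $k_1=k_2=\ell$, odd squarefree levels and trivial characters, and assumes that a suitable fundamental Fourier coefficient of $F$ is non-zero. He proves that $L(m,F\times g)/\pi^d\langle F,F\rangle\langle g,g\rangle$ is algebraic and Galois equivariant for $2\le m\le\frac\ell2-1$. This followed work of Furusawa~\cite{fur} and B\"ocherer--Heim~\cite{bh}. The algebraicity and the reciprocity law have since been extended by Morimoto~\cite{mor1,mor2} and Chen~\cite{chen}; see also Loeffler--Rivero~\cite{lr}. We do not revisit the reciprocity law.

These results do not bound denominators. The closest work in that direction is Liu's construction of $p$-adic $L$-functions~\cite{liu1,liu2}. It requires $F$ and $g$ to be ordinary at $p$, and it interpolates the product of the $L$-value with a Bessel period of $F$. To our knowledge, Theorem~\ref{t:main} is the first general bound for the denominators of the $L$-values themselves. It needs no hypothesis on Fourier coefficients, ordinarity or residual representations, and it includes the points $m=\frac12$ and $m=1$. For related results on $GL(2)\times GL(2)$ and on standard $L$-functions, see Hida~\cite{hida} and Pitale--Saha--Schmidt~\cite{pss}.

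The main obstacle is that Furusawa's integral represents the $L$-value multiplied by a sum of fundamental Fourier coefficients of $F$. These sums might all be divisible by the prime under study. We therefore attach an Eisenstein series to \emph{every} primitive binary form $T$, whatever its conductor. Our pullback formula (Theorem~\ref{t:pullback}) loses no Euler factor at the conductor. It gives the $L$-function times the $T$-th coefficient of $F$, plus terms of smaller conductor which can be removed by induction. It then suffices to find a coefficient of small valuation whose discriminant is not too divisible by $p$, and this follows from a theorem of Katz.

The theorem has two limitations. It says nothing at primes dividing $N$, and it omits the Euler factors at those primes. We have also made no attempt to optimize $C$.

The paper is organized as follows. Section~\ref{s:eis} defines the Eisenstein series and a differential operator. The pullback formula is stated in Section~\ref{s:statement}. Sections~\ref{s:unr} and~\ref{s:inf} contain the local calculations, and Section~\ref{s:proof} proves the formula. Section~\ref{s:int} shows that the pullbacks have integral Fourier coefficients. Section~\ref{s:main} contains the proof of the main result.

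\subsection*{Notation}
The letters $p,q$ denote primes, and $e(z)=e^{2\pi iz}$. We write $A^t$, $A^*$, $A^\#$ for the transpose, conjugate transpose and adjugate of a matrix. Put
$$\mm(A)=\diag(A,A^{*-1}),\qquad \nn(S)=\begin{pmatrix}1&S\\0&1\end{pmatrix}.$$
The usual matrix factor of automorphy is $J(\gamma,Z)$.

Let $V$ be the space of homogeneous polynomials $\xi$ of degree $r$ in a row vector $X$. Its coordinates and its integral structure are given by the monomials. Put $(\mathrm{Sym}^r(A)\xi)(X)=\xi(XA)$ and $\rho=\det^{k_2}\mathrm{Sym}^r$. Let $(\ ,\ )$ be the $U(2)$-invariant Hermitian form with $(X_1^r,X_1^r)=1$. We put $(F|\gamma)(Z)=\rho(J(\gamma,Z))^{-1}F(\gamma Z)$, after scaling $\gamma$ to have multiplier one. Petersson products are not divided by the volume:
$$\langle F,G\rangle=\int_{\Gamma\backslash\H_2}(\rho(Y)F,G)\det Y^{-3}\,dX\,dY .$$
The same conventions apply on $\H_1$ and on $\H=\H_2\times\H_1$.

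We embed $\H$ block diagonally in the Hermitian half space of all $Z\in M_3(\C)$ with $Y=(Z-Z^*)/2i>0$. Correspondingly we embed $Sp_4\times SL_2$ in $Sp_6\subset U(3,3)$. Put $\bG=Sp_4(\Z)\times SL_2(\Z)$.

Let $\Gamma^*(N)\subset Sp_4(\Z)$ and $\bG^*(N)\subset\bG$ consist of the elements congruent modulo $N$ to $\mm(\alpha^{-1}I)$ for some $\alpha\in(\Z/N)^\times$. A Dirichlet character modulo $N$ gives a character of these groups through $\alpha$. The letter $N'$ always denotes a positive power of $N$.

\section{Eisenstein series on $U(3,3)$}\label{s:eis}

\subsection{A lattice of polynomials}
Fix a primitive positive definite half-integral matrix $T$ of size two. Let $D=-4\det T$ and $K=\Q(\sqrt D)$. Let $\cO$ be the order of discriminant $D$ and $f$ its conductor. Write $\chi_D$ for the Kronecker symbol, which vanishes at all primes dividing $D$, and $\chi_K$ for the primitive character of $K$.

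Choose $\beta_1,\beta_2\in\C$ with $|x_1\beta_1+x_2\beta_2|^2=T[x]$ for real $x$. Then $\fb=\Z\beta_1+\Z\beta_2$ is an $\cO$-module with $\fb\overline\fb=\cO$. The number $\delta=\beta_1\overline\beta_2-\overline\beta_1\beta_2$ is a square root of $D$. Let $\cJ$ be the lattice of Hermitian matrices $R$ of size three with
$$R_{ii}\in\Z,\qquad R_{12}\in\cO,\qquad R_{13},R_{23}\in\fb .$$
It contains the rank one matrix $c_0=(\beta_1,\beta_2,1)^t(\overline\beta_1,\overline\beta_2,1)$.

Let $W$ be the lattice of polynomials
$$w(Z)=w_3\det Z+\tr(w_2Z^\#)+\tr(w_1Z)+w_0,\qquad w_0,w_3\in\Z,\quad w_1,w_2\in\cJ .$$
Let $\mathcal C$ be the cone of polynomials $\det(PZ+Q)$, where the complex $3\times6$ matrix $(P\ Q)$ has rank three and $PQ^*=QP^*$. These have no zeros on the half space. The group $Sp_6(\R)$ acts on the right by $(w\gamma)(Z)=\det J(\gamma,Z)\,w(\gamma Z)$.

The coefficients of $\det(PZ+Q)$ are the maximal minors of $(P\ Q)$, so this is the action on $\wedge^3(\C^4\oplus\C^2)$. The lattice $W$ is cut out by reality conditions from
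\begin{equation}\label{e:wedge}
(\wedge^3\Z^4\otimes\overline\fb)\ \oplus\ (\wedge^2\Z^4\otimes\Z^2\otimes\cO)\ \oplus\ (\Z^4\otimes\wedge^2\Z^2\otimes\fb).
\end{equation}
Hence $\bG$ preserves $W$, and it acts on $W/nW$ through its reduction modulo $n$.

\subsection{Eisenstein series}
Define $\varsigma(n)$ by
$$\sum\varsigma(n)n^{-u}=\zeta(u)L(u-1,\chi_D)\zeta(u-2).$$
For $w\ne0$ put $\varsigma(w)=\varsigma(n)$, where $n$ is the largest integer dividing $w$ in $W$. Let $\Phi$ be a function on some $W/N_1W$ which vanishes on $qW$ for each $q\mid N_1$. Define
$$E(Z,\sigma;\Phi)=\sum_{w\in W\cap\mathcal C}\Phi(w)\,\varsigma(w)\,w(Z)^{-\kappa}|w(Z)|^{-2\sigma}\det Y^\sigma .$$
This is a finite combination of Siegel Eisenstein series, with Dirichlet $L$-functions as coefficients. So it converges for $\mathrm{Re}(\sigma)$ large and continues meromorphically, with uniform moderate growth away from its poles. Pollack~\cite{pol} uses sums of this shape for the spin $L$-function of $GSp(6)$.

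\subsection{A differential operator}
For $H\in M_3(\C)$ define $x(H)\in\C$ and $v(H)\in M_2(\C)$ by
$$x(H)=\frac{H_{12}-H_{21}}\delta,\qquad
\begin{pmatrix}H_{13}&H_{31}\\H_{23}&H_{32}\end{pmatrix}=v(H)\begin{pmatrix}\beta_1&\overline\beta_1\\\beta_2&\overline\beta_2\end{pmatrix}.$$
These are integral on $\cJ$, and $x(c_0)=1$, $v(c_0)=I$. Put
$$e_1=\tfrac12(k_1+k_2-\ell-\kappa),\qquad e_2=\tfrac12(\ell-r-\kappa),\qquad \nu=e_1+2e_2+r .$$
Then $k_2=\kappa+e_1+e_2$ and $\kappa+\nu\le k_1+k_2-3$. For $\xi\in V$ define a $V$-valued polynomial of degree $\nu$ by
$$\mathsf p_\xi(H)=x(H)^{e_1}\det v(H)^{e_2}\,\mathrm{Sym}^r(v(H))\xi .$$

Let $\Theta$ be the operator on polynomials of degree $n$ given by
$$\prod_{a=1}^nH_{i_aj_a}\longmapsto\sum_{\varpi\in S_n}\kappa^{\#\{\text{cycles of }\varpi\}}\prod_{a=1}^nH_{i_aj_{\varpi(a)}} .$$
Its matrix is integral. By Jucys' formula~\cite{juc} and Schur--Weyl duality, its eigenvalues are the products $\prod(\kappa+j-i)$ over the boxes $(i,j)$ of Young diagrams of size $n$ with at most three rows. So $\Theta$ is invertible, and in degree $\nu$ its determinant has no prime factor greater than $2k_1$.

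Let $\nabla=(\partial/\partial Z_{ji})_{i,j}$. For a smooth function $\varphi$ on the half space, let $\DD_\xi\varphi$ be the restriction to $\H$ of $(\Theta^{-1}\mathsf p_\xi)(\nabla/2\pi i)\varphi$. This is an operator of the type studied by Ibukiyama~\cite{ibu}. Identity~\eqref{e:FK} below is a form of a formula of Faraut and Kor\'anyi~\cite{fk}.

\begin{lemma}\label{l:diff}
For $w\in\mathcal C$ we have $\DD_\xi w^{-\kappa}=(-2\pi i)^{-\nu}\mathsf p_\xi(\nabla\log w)\,w^{-\kappa}$. For $\gamma\in Sp_4(\R)\times SL_2(\R)$ we have $\DD_\xi(\varphi|_\kappa\gamma)=(\DD_\xi\varphi)|_{\rho,\ell}\,\gamma$.
\end{lemma}

\begin{proof}
If $U=Z^{-1}$, then $\nabla_{ij}\log\det Z=U_{ij}$ and $\nabla_{ij}U_{kl}=-U_{kj}U_{il}$. By induction, for every polynomial $\mathsf q$,
\begin{equation}\label{e:FK}
\mathsf q(\nabla)\det Z^{-\kappa}=(\Theta\mathsf q)(-Z^{-1})\det Z^{-\kappa}.
\end{equation}
This proves the first claim for multiples of $\det(Z+R)$, and these are dense in $\mathcal C$.

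For $z\in\H$ write $J=J(\gamma,z)=\diag(J_1,j_2)$. Then $\nabla\log(w\gamma)(z)$ differs from $J^{-1}(\nabla\log w)(\gamma z)(J^t)^{-1}$ by a symmetric block diagonal matrix. Therefore
\begin{equation}\label{e:xv}
\begin{split}
x(\nabla\log(w\gamma))(z)&=\det J_1^{-1}\,x(\nabla\log w)(\gamma z),\\
v(\nabla\log(w\gamma))(z)&=j_2^{-1}J_1^{-1}\,v(\nabla\log w)(\gamma z).
\end{split}
\end{equation}
This gives the second claim for $\varphi=w^{-\kappa}$.

For general $\varphi$, the difference of the two sides at $z$ has the form $(\mathsf q(\nabla)\varphi)(\gamma z)$ for a polynomial $\mathsf q$. It vanishes when $\varphi=\det(Z+R)^{-\kappa}$ with $R$ Hermitian. By~\eqref{e:FK} we get $\Theta\mathsf q=0$, so $\mathsf q=0$.
\end{proof}

\section{Statement of the pullback formula}\label{s:statement}

\subsection{Assumptions}\label{s:assume}
Let $\Gamma\subset Sp_4(\Z[1/N])$ contain $\Gamma^*(N)$ with finite index. For example, $\Gamma$ may be a Borel, Siegel, Klingen or paramodular group of level dividing $N$. Let $\omega$ be a character of $\Gamma$ which is given on $\Gamma^*(N)$ by a Dirichlet character modulo $N$. Let $\Gamma'\subset SL_2(\Z)$ be a group $\Gamma_0(N_g)$ with $N_g\mid N$, and let $\omega'$ be a character modulo $N_g$. Put $\epsilon=\omega\omega'$.

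The main result concerns eigenforms $F\in S_\rho(\Gamma,\omega)$ and $g\in S_\ell(\Gamma',\omega')$. Up to the end of Section~\ref{s:proof}, we only assume that they are eigenforms in $S_\rho(\Gamma^*(N'),\omega)$ and $S_\ell(\Gamma_0(N'),\omega')$.

\subsection{Hecke operators}
Write $a(F,S)$ for the Fourier coefficients of $F$. If $v\in GL_2(\Q)$ is invertible at the primes dividing $N$, let $[v]\in Sp_4(\Z)$ be congruent to $\mm(v^t)$ modulo $N'$. By a \emph{translation} we mean a composite of operators $F\mapsto F|[v]$ and $F\mapsto F|\diag(t,t,1,1)$, where $t$ is a positive unit of $\Z[1/N]$. A translation may increase $N'$.

For $n$ prime to $N$, the Hecke operator $T(n)$ is defined by the integral matrices of multiplier $n$ which are congruent to $\diag(1,1,n,n)$ modulo $N'$; see~\cite{and}. These operators commute with translations. For $S$ half-integral at $q$,
\begin{equation}\label{e:Tq}
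a(T(q)F,S)=a(F,qS)+q^{-2}\sum_v\rho(v^{-1})\,a(F|[v],q\,vSv^t)+\omega(q)q^{k_1+k_2-3}a(F,S/q).
\end{equation}
Here $\det v>0$, and $\Z^2v$ runs over the lattices containing $\Z^2$ with index $q$. The Satake parameters, with $\alpha_1\alpha_4=\alpha_2\alpha_3=\omega(q)$, satisfy Shimura's identity
\begin{equation}\label{e:shim}
\sum_{i\ge0}q^{-i(k_1+k_2-3)/2}X^i\,T(q^i)F=\frac{1-\omega(q)q^{-1}X^2}{\prod_j(1-\alpha_jX)}\,F .
\end{equation}
Put $\tilde b(n)=n^{(1-\ell)/2}b(n)$, and let $\alpha_1',\alpha_2'$ be the Satake parameters of $g$. The Euler factor of $L^N(s,F\times g)$ at $q$ is $\prod_{i,j}(1-\alpha_i\alpha_j'q^{-s})^{-1}$.

Let $t\in\Q_{>0}$ and $v\in GL_2^+(\Q)$ be invertible at the primes dividing $N$, and let $M=\Z^2v$. Put
$$\ba(t,M)=(t\det v)^{3/2}\rho(\sqrt t\,v)^{-1}a(F|[v],t\,vTv^t).$$
This depends only on $t$ and $M$. It vanishes unless the quadratic form $tT$ is integral on $M$, and $\ba(q^2t,q^{-1}M)=\omega(q)\ba(t,M)$.

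If $tT$ is integral on $M$, then~\eqref{e:Tq} gives, with $\lambda=\sum\alpha_j$,
\begin{equation}\label{e:hecke1}
\lambda\,\ba(t,M)=\ba(qt,M)+q^{-1/2}\sum_{[M':M]=q}\ba(qt,M')+\ba(qt,q^{-1}M).
\end{equation}
Suppose that $tT$ is moreover primitive on $M$ at $q$. With $h_i$ the complete symmetric polynomial, we then have Andrianov's identity in the form
\begin{equation}\label{e:hecke2}
h_i(\alpha)\,\ba(t,M)=\sum_{j=0}^iq^{-j/2}\sum_{M'}\ba(q^it,q^{-j}M'),
\end{equation}
where $M'$ runs over the sublattices of index $q^j$ in $M$ on which $q^{-j}tT$ is integral.

To see this, take the upper triangular representatives for $T(q^i)$ whose lower right block has elementary divisors $q^a,q^{a+j}$. The sum over the $q^{3a+j}$ upper right blocks vanishes unless $q^{i-a-j}$ divides the form. So $a+j=i$, and what remains is the part of~\eqref{e:hecke2} with $M/M'$ cyclic. The other $M'$ multiply the generating series by $(1-\omega(q)q^{-1}X^2)^{-1}$. Now apply~\eqref{e:shim}.

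\subsection{The pullback formula}
For $t\in(\Z/N')^\times$, let $\Phi_t$ be the characteristic function of the set of $w\in W$ with
$$w_3\equiv0,\qquad w_2\equiv0,\qquad w_1\equiv tc_0\pmod{N'}.$$
Put $\Phi^\epsilon=\sum_t\overline\epsilon(t)\Phi_t$. Then $\DD_\xi E(\cdot,\sigma;\Phi^\epsilon)$ has weight $(\rho,\ell)$ and character $\epsilon$ on $\bG^*(N')$. Let $\iota\in\{2,4\}$ be the number of central elements of $\bG$ in $\bG^*(N')$.

For squarefree $e\mid f$, let $M_e$ be the unique lattice containing $\Z^2$ with index $e$ on which $T$ is integral. The form $T$ is primitive of discriminant $D/e^2$ on $M_e$.

\begin{theorem}[Pullback formula]\label{t:pullback}
Suppose that $b(n)=0$ whenever $(n,N)>1$, and put $s=m+\sigma$. Then
\begin{multline*}
\big\langle F\otimes g,\ \DD_\xi E(\cdot,\overline\sigma;\Phi^\epsilon)\big\rangle_{\bG^*(N')}\\
=\iota N'^4\,b(1)\,L^N(s,F\times g)\sum_{\substack{e\mid f\\(e,N)=1}}\mu(e)\epsilon(e)e^{-2s-1/2}\big(\ba(1,M_e),Z_\infty(\overline\sigma)\xi\big)
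\end{multline*}
as meromorphic functions on $\mathrm{Re}(\sigma)>-\frac12$. Here $Z_\infty(\sigma)\in\mathrm{End}(V)$ is the integral of Section~\ref{s:inf}.
\end{theorem}

At primes not dividing $Nf$, this agrees with the calculations of Furusawa~\cite{fur} and Saha~\cite{saha}. The new feature is the factor at the primes dividing $f$.

\section{The unramified calculation}\label{s:unr}

\subsection{A Dirichlet series}
Define
$$\cD(s)=\sum_{h,n,M}\epsilon(\Delta/n)\,\Delta^{-1/2}\,\ba(hn,n^{-1}M)\,\tilde b(hn)\,(h\Delta^2/n)^{-s}.$$
Here $M\subset\Z^2$ has index $\Delta$, and $h,n,\Delta$ are positive integers prime to $N$. We require that $n\mid\Delta$ and that $T/n$ be integral on $M$. By Hecke's bound the series converges absolutely for $\mathrm{Re}(s)$ large.

\begin{proposition}\label{p:dirichlet}
We have
$$L^N(2s,\epsilon)L^N(2s+1,\epsilon\chi_D)\,\cD(s)=b(1)L^N(s,F\times g)\sum_{\substack{e\mid f\\(e,N)=1}}\mu(e)\epsilon(e)e^{-2s-1/2}\ba(1,M_e).$$
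\end{proposition}

\subsection{Proof of Proposition~\ref{p:dirichlet}}
We sum over one prime $q\nmid N$ at a time, keeping the data at the other primes fixed. Multiply $\ba(t,M)$ by $\omega(q)^{-\ord_q(t)/2}$ and $\tilde b(n)$ by $\omega'(q)^{-\ord_q(n)/2}$, and put $X=\omega(q)^{1/2}\omega'(q)^{1/2}q^{-s}$. This reduces us to the case $\omega(q)=\omega'(q)=1$.

Consider the tree of homothety classes of lattices in $\Q_q^2$, and let $y_0$ be the class of $\Z_q^2$. Given a vertex $y$ and $l\in\Z$, choose $(t,M)$ with $M\in y$ so that $tT$ has discriminant $Dq^{2l}$ on $M$. Put $\ba[l,y]=\ba(t,M)$.

Let $\cS_l$ be the set of $y$ for which this form is integral. It consists of the lattices stable under the order of discriminant $Dq^{2l}$, and its shape is well known. Put $c=\ord_qf$. The set $\cS_{-c}$ is a vertex, an edge or a line according as $\chi_K(q)=-1,0,1$. For $l\ge-c$ the set $\cS_l$ is the neighbourhood of $\cS_{-c}$ of radius $l+c$, and for $l<-c$ it is empty. We have $y_0\in\cS_0\setminus\cS_{-1}$. For $y\in\cS_l$, equation~\eqref{e:hecke1} reads
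\begin{equation}\label{e:tree1}
\lambda\,\ba[l,y]=\ba[l+1,y]+\ba[l-1,y]+q^{-1/2}\sum_{y'\sim y}\ba[l,y'].
\end{equation}

Let $I_{j,k}$ be the characteristic function of the set of vertices in $\cS_j$ whose distance from $y_0$ is at most $k$ and has the parity of $k$. We claim that for $j,k\ge0$,
\begin{equation}\label{e:tree2}
\sum_{y'\sim y}I_{j,k}(y')=I_{j+1,k+1}(y)+qI_{j-1,k-1}(y)+\delta_{j0}\,\chi_D(q)I_{0,k-1}(y).
\end{equation}
Both sides vanish unless $I_{j+1,k+1}(y)=1$, so assume this. If $y$ has distance $k+1$, only its neighbour towards $y_0$ can contribute. It does contribute, because $\cS_j$ is a subtree containing $y_0$. If $y$ has distance at most $k-1$, the left side counts its neighbours in $\cS_j$. There are $q+1$ of them if $y\in\cS_{j-1}$. There are $1+\chi_D(q)$ if $j=c=0$ and $y\in\cS_0$. In all other cases there is exactly one. This proves~\eqref{e:tree2}.

Put
$$S(l,j,k)=q^{-k/2}\sum_yI_{j,k}(y)\,\ba[l,y],\qquad \cD_{i,j}=\sum_{a=0}^iS(j+a,\,j,\,j+i-a).$$
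The terms of $\cD(s)$ with $h=q^a$, $n=q^{i-a}$ and $\Delta/n=q^j$ give the $a$-th summand. So the sum to be computed is
$$\sum_{i,j\ge0}\cD_{i,j}\,h_i(\alpha')X^{i+2j}.$$

For $l\ge j\ge0$ and $k\ge0$, equations~\eqref{e:tree1} and~\eqref{e:tree2} give
\begin{multline*}
\lambda S(l,j,k)=S(l+1,j,k)+S(l-1,j,k)+S(l,j+1,k+1)\\
+S(l,j-1,k-1)+\delta_{j0}\,\chi_D(q)q^{-1}S(l,0,k-1).
\end{multline*}
Sum this over the terms of $\cD_{i,j}$. Since $\ba[l,\cdot]$ is supported on $\cS_l$, we have $S(l,l+1,k)=S(l,l,k)$. Using this for the end terms, we obtain for $i,j\ge0$
\begin{equation}\label{e:pieri}
\lambda\cD_{i,j}=\cD_{i+1,j}+\cD_{i-1,j}+\cD_{i-1,j+1}+\cD_{i+1,j-1}+\delta_{j0}\,\chi_D(q)q^{-1}\cD_{i-1,0}.
\end{equation}

By~\eqref{e:hecke2}, $\cD_{i,0}=h_i(\alpha)\ba[0,y_0]$. If $c=0$, then $\cD_{i+1,-1}=0$, and we put $U=\chi_D(q)q^{-1}\ba[0,y_0]$. If $c>0$, let $y_1$ be the neighbour of $y_0$ in $\cS_{-1}$, which is the class of $M_q$, and put $U=q^{-1/2}\ba[-1,y_1]$. Every path from $y_0$ to $\cS_{-1}$ passes through $y_1$. So~\eqref{e:hecke2}, applied at $y_1$, gives $\cD_{i+1,-1}=h_{i-1}(\alpha)U$. In both cases, for $j=0$ the last two terms of~\eqref{e:pieri} add up to $h_{i-1}(\alpha)U$.

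Let $\chi_{i,j}$ be the value at $\alpha$ of the character of $Sp_4(\C)$ of highest weight $(i+j,j)$, extended to all integers $i,j$ by Weyl's formula. Then
$$\lambda\chi_{i,j}=\chi_{i+1,j}+\chi_{i-1,j}+\chi_{i-1,j+1}+\chi_{i+1,j-1},$$
with $\chi_{i,0}=h_i(\alpha)$, $\chi_{-1,j}=\chi_{i,-1}=0$ and $\chi_{i+1,-2}=-h_{i-1}(\alpha)$. Induction on $j$ now gives
$$\cD_{i,j}=\chi_{i,j}\,\ba[0,y_0]-\chi_{i,j-1}U .$$
Littlewood's Cauchy identity for $Sp_4$ states that
$$\sum_{i,j\ge0}\chi_{i,j}h_i(\alpha')X^{i+2j}=\frac{1-X^2}{\prod_{i,j}(1-\alpha_i\alpha_j'X)}.$$
So our sum is this expression times $\ba[0,y_0]-X^2U$. This is the required factor at $q$. \qed

\section{The local integral at infinity}\label{s:inf}

\subsection{Definition and evaluation}
Write $\phi_w=\DD_\xi(w^{-\kappa}|w|^{-2\sigma}\det Y^\sigma)$. By Lemma~\ref{l:diff}, $\phi_w|\gamma=\phi_{w\gamma}$. For a Hermitian matrix $c\ge0$ of rank one, put
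$$\hat\phi_{c,h}=\int_\R\phi_{\tr(cZ)+w_0}\,e(-hw_0)\,dw_0 .$$
With $y=\diag(y_1,y_2)$ running over the imaginary parts of points of $\H$, define
$$Z_\infty(\sigma)\xi=\int\rho(y_1)\,\hat\phi_{c_0,1}(iy)\,e^{-2\pi\tr(c_0y)}\det y_1^{-3}\,y_2^{\ell-2}\,dy .$$

\begin{proposition}\label{p:arch}
The integral converges and is holomorphic for $\mathrm{Re}(\sigma)>-\frac12$. If $B\in GL_2^+(\R)$ and $B^tTB=I$, then
$$Z_\infty(0)=\frac{(-2\pi i)^\kappa\,\Gamma(\ell-1)}{(4\pi)^{\ell-1}\,\Gamma(\kappa+\nu)}\,\det B^{-3}\rho(B)\,\mathcal G\,\rho(B^t).$$
Here $\mathcal G$ multiplies $(X_1+iX_2)^a(X_1-iX_2)^{r-a}$ by
$$\frac{2\pi\,\Gamma(k_1+k_2-3)}{(8\pi)^{k_1+k_2-3}}\cdot\frac{(k_2-3)!\,(k_1-2)!}{(k_2-2+a)!\,(k_1-2-a)!}.$$
In particular, $\pi^{d+3-3\kappa}Z_\infty(0)$ is algebraic and invertible.
\end{proposition}

\begin{proof}
The set of $w\in\mathcal C$ with $|w(iI)|=1$ is compact. By covariance and homogeneity, the invariant norm of $\phi_w(z)$ is therefore $O\big((\det y/|w(z)|^2)^{\kappa/2+\sigma_0}\big)$, where $\sigma_0=\mathrm{Re}(\sigma)$. This holds locally uniformly in $\sigma$. After integration in $w_0$, the integrand is bounded by a multiple of
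$$\det y_1^{\frac{\kappa+k_2}2-3+\sigma_0}\ y_2^{\frac{\kappa+\ell}2-2+\sigma_0}\ \tr(c_0y)^{\frac r2+1-\kappa-2\sigma_0}\ e^{-2\pi\tr(c_0y)}.$$
The first two exponents exceed $-1$ and the total degree exceeds $-4$. So this is integrable.

For $\sigma=0$, Lemma~\ref{l:diff} gives $\hat\phi_{c_0,1}(z)=(-2\pi i)^\kappa\,\Gamma(\kappa+\nu)^{-1}e(\tr c_0z)\,\xi$. Integrate over $y_2$ and replace $y_1$ by $By_1B^t$. This gives the stated formula with
$$\mathcal G=\int\rho(y_1)e^{-4\pi\tr y_1}\det y_1^{-3}dy_1 .$$

The operator $\mathcal G$ commutes with $SO(2)$, so it is diagonal in the given basis. In the coordinates $X_1\pm iX_2$, the matrix $y_1$ becomes $\left(\begin{smallmatrix}t&u\\\overline u&t\end{smallmatrix}\right)$ with $|u|<t$, and $dy_1=2\,dt\,d^2u$. The relevant diagonal entry of $\mathrm{Sym}^r(y_1)$ is $\sum_n\binom an\binom{r-a}nt^{r-2n}|u|^{2n}$. So the eigenvalue is
$$\frac{2\pi\,\Gamma(k_1+k_2-3)}{(8\pi)^{k_1+k_2-3}}\sum_n\binom an\binom{r-a}n\frac{n!\,(k_2-3)!}{(n+k_2-2)!}.$$
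The Chu--Vandermonde identity completes the proof.
\end{proof}

\section{Proof of the pullback formula}\label{s:proof}

\subsection{Orbits}
Call $w\in W\cap\mathcal C$ \emph{standard} if $w=\tr(cZ)+w_0$ with $c$ of rank one and $\det v(c)\ne0$. Put $n=c_{33}$ and $v=v(c)$. Then the upper left block of $c$ has real part $vTv^t/n$, and $x(c)=\det v/n$. Conversely, a pair $(n,v)$ with $n\det v\neq0$ comes from an element of $\cJ$ exactly when $n$ and $v$ are integral, $n\mid\det v$, and $vTv^t/n$ is half-integral.

For any $w\in W$ put
$$\mathbf x(w)=(-x(w_2),\,x(w_1)),\qquad\mathbf v(w)=(-v(w_2)^\#,\ v(w_1)^\#).$$
At $z=(Z_1,\tau)$ we have $x(\nabla w)=x(w_1)-\tau x(w_2)$ and $v(\nabla w)=v(w_1)-Z_1^\#v(w_2)$. So~\eqref{e:xv} shows that for $\gamma=(\gamma_1,\gamma_2)$,
\begin{equation}\label{e:cov}
\mathbf x(w\gamma)=\mathbf x(w)\gamma_2,\qquad\mathbf v(w\gamma)=\mathbf v(w)\gamma_1 .
\end{equation}
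Let $\bG_\infty$ be the block upper triangular subgroup of $\bG$. By~\eqref{e:cov}, if $w$ is standard, then $w\gamma$ is standard exactly when $\gamma\in\bG_\infty$.

\begin{lemma}\label{l:orbits}
Each $w\in W\cap\mathcal C$ is either $\bG$-equivalent to a standard element, or fixed by the unipotent radical of a proper rational parabolic subgroup of $Sp_4\times SL_2$.
\end{lemma}

\begin{proof}
Let $\cL\subset\C^4\oplus\C^2$ be the row space of $(P\ Q)$. It is maximal isotropic for the Hermitian form. By~\eqref{e:wedge}, it is defined over $K$ after a rescaling of $\C^2$. If $\cL$ contains a non-zero vector of $\Q^4$ or of $\Q^2$, we are in the second case, with the parabolic stabilizing its span.

Suppose that it does not. An isotropic $K$-line in $\C^2$ is rational, so $\cL\cap\C^2=0$. Hence $\cL\cap\C^4$ is a line $\C e$, and $\cL/\C e$ is the graph of an anti-isometry $e^\perp/\C e\to\C^2$. The vectors $e,\overline e$ span a rational Lagrangian plane. The image of $\overline e$ spans a rational line in $\C^2$. The sum of this plane and this line meets $\cL$ in dimension two.

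Move that sum to the subspace $P=0$ by an element of $\bG$. Then $P$ has rank one, so $w=\tr(cZ)+w_0$ with $c$ of rank one. The last component of $w$ in~\eqref{e:wedge} is $\pm(0,0,c_{23},-c_{13})$, and it spans the non-real line $\C e$. Hence $\det v(c)\ne0$.
\end{proof}

\subsection{Unfolding}
\begin{proof}[Proof of Theorem~\ref{t:pullback}]
We may take $\sigma$ real and large. The weights $\varsigma(w)$ multiply the inner product by $L^N(2s,\epsilon)L^N(2s+1,\epsilon\chi_D)$. By Proposition~\ref{p:dirichlet}, it suffices to show that
$$\Big\langle F\otimes g,\sum_w\Phi^\epsilon(w)\phi_w\Big\rangle_{\bG^*(N')}=\iota N'^4\big(\cD(s),Z_\infty(\sigma)\xi\big).$$

Put
$$G_w=\sum_{\gamma\in\bG^*(N')\backslash\bG}\overline{\Phi^\epsilon(w\gamma^{-1})}\,(F\otimes g)|\gamma .$$
This is a cusp form, and $G_{w\gamma}=G_w|\gamma$. The left side above is $\iota/4$ times the integral over $\bG\backslash\H$ of the sum of the invariant pointwise products of $G_w$ and $\phi_w$. By cuspidality, the orbits of the second kind in Lemma~\ref{l:orbits} contribute zero. The rest unfolds to an integral over $\bG_\infty\backslash\H$ of the sum over standard $w$.

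The Levi factor $GL_2(\Z)\times\{\pm1\}$ acts freely on the matrices $c$. Representatives are given by $n>0$ and $v\in SL_2(\Z)\backslash M_2(\Z)$ with $\Delta=\det v>0$. Unfolding by this factor multiplies by $4$, the order of the centre.

We now compute $G_w$ for standard $w$. Suppose $\Phi_t(w\gamma^{-1})\ne0$. By~\eqref{e:cov}, $\gamma$ is block upper triangular modulo $N'$. So its coset has a representative congruent to $\mm(\diag(A_1,1))\nn(S)$, with $A_1$ and $S$ unique modulo $N'$. The condition on $w_1$ says that $n\Delta$ is prime to $N$, that $A_1\equiv v^t/n$, and that $t\equiv\Delta/n$. There is no condition on $S$. Hence $G_w=0$ unless $(n\Delta,N)=1$, and in that case $G_w$ is the part with half-integral Fourier indices of
$$N'^4\,\epsilon(\Delta/n)\,(F|[v/n])\otimes g .$$

This does not depend on $w_0$. By Poisson summation, the sum of $\phi_w$ over $w_0\in\Z$ is $\sum_{h\in\Z}\hat\phi_{c,h}$. The function $\hat\phi_{c,h}$ depends on the real part $X$ of $z$ only through the factor $e(h\tr cX)$. Integration over $X$ therefore picks out $a(F|[v/n],h\,vTv^t/n)\,b(hn)$. In particular, only $h>0$ prime to $N$ contribute.

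Let $A=\diag(\sqrt{h/n}\,v^t,\sqrt{hn})$, so that $A^tc_0A=hc$. By covariance,
$$\hat\phi_{c,h}=h^{-1}(h\Delta^2/n)^{-s-1}\,\hat\phi_{c_0,1}|\mm(A).$$
The substitution $y\mapsto AyA^t$ contributes the factor $(h\Delta/n)^3hn$. The integral over $y$ becomes
$$\Delta^{-1/2}(h\Delta^2/n)^{-s}\,\tilde b(hn)\,\big(\ba(hn,n^{-1}\Z^2v),Z_\infty(\sigma)\xi\big).$$
Summing over $h$, $n$ and $v$ gives the result.
\end{proof}

\section{Near holomorphy, holomorphic projection and integrality}\label{s:int}

\subsection{Conventions}\label{s:conv}
Fix a prime $p\nmid N$, and put $\Zb_{(p)}=\Zb\otimes\Z_{(p)}$. From now on, $O(1)$ denotes a quantity which is \emph{bounded in terms of $k_1$ alone and is zero when $p>2k_1$}. A number is \emph{almost integral} if it lies in $p^{-O(1)}\Zb_{(p)}$. A vector, matrix or form is almost integral if all its coefficients are.

We use the $q$-expansion principle in the following form~\cite{fc,ich}. Modular forms of level $N_1$ are spanned by forms with algebraic Fourier coefficients, and these have bounded denominators. If $p\nmid N_1$, the action of $Sp_{2n}(\Z)$ preserves the property of having coefficients in $\Zb_{(p)}$. This applies to each variable on $\H$. It follows that translations and elements of $Sp_4(\Z[1/N])$ preserve the property too. By~\eqref{e:Tq}, so does $T(q)$ for every $q\nmid N$, including $q=p$.

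Call the primitive matrix $T$ \emph{admissible} if the $p$-part of $\det T$ is less than $2k_1$. We assume this throughout the section, so that $\ord_pD=O(1)$. The form $T$ primitively represents some integer $n$ prime to $p$. Rotate $\beta_1,\beta_2$ so that $\sqrt n\in\fb$. Then $\fb\subset\Zb_{(p)}$, and the elements of the dual lattice $\cJ^\vee$ are almost integral. If $\xi$ is almost integral, so is $\Theta^{-1}\mathsf p_\xi$.

By completing the square at a vector representing $n$, we may take $B$ and $B^{-1}$ almost integral in Proposition~\ref{p:arch}. All factorials there have argument less than $2k_1$. Hence
\begin{equation}\label{e:Zunit}
\big(\pi^{d+3-3\kappa}Z_\infty(0)\big)^{-1}\ \text{ is almost integral.}
\end{equation}

\subsection{Siegel series for arbitrary orders}
For $R\in\cJ\otimes\Q$, let $\den R$ be the least positive integer $a$ with $a\det(Z+R)\in W$. It depends only on $R$ modulo $\cJ$. For $H\in\cJ^\vee$ put
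$$b_q(H,X)=\sum_{R\in\cJ[1/q]/\cJ}e(\tr HR)\,X^{\ord_q\den R}\in\Z[[X]].$$
Let $n_0$ be the corank of $H$. Put $\chi_0=\chi_2=1$ and $\chi_1=\chi_K$. Define $F_q(H,X)\in\Z[[X]]$ by
$$\frac{b_q(H,X)}{(1-X)(1-\chi_D(q)qX)(1-q^2X)}=\frac{F_q(H,X)}{\prod_{0\le i<n_0}(1-\chi_i(q)q^{3+i}X)}.$$

\begin{lemma}\label{l:siegel}
Each $F_q(H,X)$ is a polynomial, and it equals $1$ for almost all $q$. The polynomial $F_p(H,p^{-3-n_0}X)$ is almost integral. If $n_0=0$, then $\deg F_p\le\ord_p\det H+O(1)$.
\end{lemma}

\begin{proof}
We adapt the lattice formula of Cho and Yamauchi~\cite{cy}. Since $\fb$ is locally principal, we may identify $\cJ_q$ with the Hermitian matrices over $\cO_q$.

\emph{A lattice formula.} Let $\Lambda=\cO_q^3$ and $h(y,y')=\delta^{-1}(y'y^*-yy'^*)$. For an $\cO_q$-lattice $M\subset\Lambda$ of index $q^{l(M)}$, let $h(M)$ be the $\Z_q$-span of the values of $h$ on $M$.

The alternating $\Z_q$-form $\tr(R\,h(y,y'))$ on $\Lambda$ is unimodular for $R=I$. It is integral exactly when $R\in\cJ_q$, so $h(\Lambda)=\cJ_q^\vee$. Let its elementary divisors be $d_1,d_2,d_3$, each taken twice. Then those of $R^\#$ are the $d_id_j$, and $\det R$ is $d_1d_2d_3$ up to a unit. Hence $\den R=\prod\max(1,|d_i|_q)$, and the average of $e(\tr R\,h(y,y'))$ over $\Lambda^2$ is $(\den R)^{-2}$.

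For $n$ large, it follows that $b_q(H,q^{-2n})$ is the density at $H$ of $\sum_{i=1}^nh(y_i,y_i')$, where the $y_i,y_i'$ are chosen at random in $\Lambda$. Sort the tuples by the $\cO_q$-module $M$ that they generate. We have $h(ay,y')=h(y,\overline ay')$. So at a generating tuple, the differential of the map $M^{2n}\to h(M)$ is surjective. Hensel's lemma gives
\begin{equation}\label{e:CY}
b_q(H,X)=\sum_{M:\ H\in h(M)}X^{l(M)}\,[\cJ_q^\vee:h(M)]\,\pi_M(H,X).
\end{equation}
Here $\pi_M(H,q^{-2n})$ is $q^9$ times the probability that a tuple in $(M/qM)^{2n}$ generates and has image $H$ in $h(M)/qh(M)$.

Detect the first condition by M\"obius inversion over submodules, and the second by additive characters. Alternating forms have even rank, so the result is a polynomial in $X=q^{-2n}$, valid for every $n\ge0$. Fewer than three vectors cannot generate $M$. Hence $\pi_M$ vanishes for $n=0,1$, and it is divisible by $(1-X)(1-q^2X)$.

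\emph{The case $q\nmid D$.} Here $M$ is free and the index in~\eqref{e:CY} is $q^{3l(M)}$. Let $t$ be the corank of $H$ in $h(M)/qh(M)$. The standard count of embeddings of Hermitian spaces over a finite field gives
$$\pi_M=\prod_{0\le i<3+t}\big(1-(\chi_D(q)q)^iX\big);$$
see~\cite[\S3]{lz} and~\cite[\S2]{fyz}. That count is valid in every characteristic.

Let $U$ be the image of $H$, and let $M'=M\cap U$ have index $q^{l(M')}$ in $\Lambda\cap U$. Then $t=n_0+t(M')$, where $t(M')$ is the corank relative to $M'$. There are $q^{n_0l(M')}$ lattices $M$ with a given $M'$ and a given image in $\Lambda/(\Lambda\cap U)\cong\cO_q^{n_0}$. The sum of $(q^3X)^l$ over the sublattices of $\cO_q^{n_0}$ is $\prod_{i<n_0}(1-q^{3+i}X)^{-1}(1-\chi_D(q)q^{3+i}X)^{-1}$. Therefore
$$F_q(H,X)=\sum_{M':\ H\in h(M')}(q^{3+n_0}X)^{l(M')}\prod_{0\le i<t(M')}\big(1-(\chi_D(q)q)^{3+n_0+i}X\big).$$
The number $l(M')+t(M')$ is at most the valuation of the determinant of $H$ relative to $\Lambda\cap U$. All claims follow in this case, with $O(1)=0$.

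\emph{The case $q\mid D$: bounds.} Let $\widetilde\Lambda=\cO_K\Lambda$, with a basis whose first $3-n_0$ vectors span $U$. Write $M=AM_0$, where
$$A=\begin{pmatrix}A'&x\\0&A''\end{pmatrix}$$
is integral and $\cO_KM=A\widetilde\Lambda$. Then $f\widetilde\Lambda\subset M_0\subset\widetilde\Lambda$, so there are finitely many $M_0$. Write $l(A)$ for the valuation of the norm of $\det A$.

The summand in~\eqref{e:CY}, divided by $(1-X)(1-q^2X)$, is $(q^3X)^{l(A)}$ times one of finitely many Laurent polynomials. This polynomial depends only on $A'$ and $M_0$. The condition $M\subset\Lambda$ depends only on $M_0$ and on $A$ modulo $f$. Write the sum over $x$ and $A''$ as an integral. It gives $q^{n_0l(A')}$ times one of finitely many Godement--Jacquet integrals for the trivial representation of $GL_{n_0}(K_q)$. These are rational in $q^3X$, with poles in $|q^3X|\le1$. Thus
$$\frac{b_q(H,X)}{(1-X)(1-q^2X)}=\sum_{A'}(q^{3+n_0}X)^{l(A')}\,\Pi_{A'}(X).$$
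The sum is finite. The $\Pi_{A'}$ belong to a finite set of rational functions over $\Q$ depending only on $\cO_q$, and their poles lie in $|X|\le q^{-3}$.

If $n_0=0$, the $\Pi_{A'}$ are Laurent polynomials, and $l(A')-\ord_q\det H$ is bounded above in terms of $\cO_q$. For $q=p$ there are only finitely many possible $\cO_p$, by admissibility. The degree bound follows. The Gauss norm is a non-archimedean absolute value on $\Q(X)$, so the integrality claim also follows, once we know that $F_p$ is a polynomial.

\emph{The case $q\mid D$: poles.} It remains to prove that $b_q(H,q^{-u})\prod_{i<n_0}(1-\chi_i(q)q^{3+i-u})$ is entire in $u$ when $n_0>0$. We use Ikeda's Fourier--Jacobi argument~\cite{ike}.

For $\gamma\in U(3,3)(\Q_q)$ with lower half $(P\ Q)$, put
$$f_u(\gamma)=\mathrm{vol}\{y\in K_q^3:\ y(P\ Q)\in\cO_q^6\}^{u/2}.$$
This is an entire section of the unnormalized induction of $|\det|_K^{u/2}$ from the Siegel parabolic. Its value at $(I\ R)$ is $(\den R)^{-u}$. After translating $f_u$, we may assume $H=\diag(H_1,0)$ with $H_1$ non-singular.

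Let $w'$ and $w''$ be the inversions in the first $3-n_0$ and the last $n_0$ variables. For $\gamma\in U(n_0,n_0)(\Q_q)$ put
$$\varphi_\gamma(y)=\int f_u\Big(w'\,\nn(\diag(R_1,0))\,\mm\begin{pmatrix}1&y\\0&1\end{pmatrix}\gamma\Big)\,e(\tr H_1R_1)\,dR_1 .$$
Up to an entire factor, $b_q$ is $\iint\varphi_{w''\nn(S)}(y)\,dy\,dS$.

The integral defining $\varphi_\gamma$ is a non-degenerate Whittaker integral, so it is entire by Karel's theorem~\cite{kar}. By the Heisenberg commutation relations, $\varphi_\gamma$ is a Schwartz function of $y$. The Siegel parabolic of $U(n_0,n_0)$ acts on it through a character times the Weil representation $\omega_{H_1}$. Hence $\varphi_\gamma$ is a finite sum $\sum_jf_j(\gamma)\,\omega_{H_1}(\gamma)\varphi_j$. Here the $f_j$ are entire sections induced from $\eta|\det|_K^{u'/2}$, where $u'=u-3+n_0$ and $\eta$ restricts to $\chi_K^{3-n_0}$ on $\Q_q^\times$.

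The integral of $\omega_{H_1}(w''\nn(S))\varphi_j$ over $y$ is a constant times $\varphi_j(0)$. So $b_q$ is a combination of the intertwining integrals $\int f_j(w''\nn(S))\,dS$. By Kudla and Sweet~\cite{ks}, these become entire on division by
$$\prod_{0\le i<n_0}L_q\big(u'-n_0-i,\ \eta\chi_K^{n_0-1-i}\big)=\prod_{0\le i<n_0}L_q(u-3-i,\chi_i).\qedhere$$
\end{proof}

\subsection{The Fourier expansion}
\begin{proposition}\label{p:fourier}
Let $N_1>1$ be prime to $p$. Let $\Phi$ be the characteristic function of a class in $W/N_1W$ whose coordinate $w_3$ is invertible. Then $E(Z,\sigma;\Phi)$ is regular at $\sigma=0$, and
$$\pi^{3-3\kappa}E(Z,0;\Phi)=\sum_{0\le H\in N_1^{-1}\cJ^\vee}A_H\,e(\tr HZ).$$
If $\kappa\ne4$, the $A_H$ are almost integral constants. If $\kappa=4$, they are almost integral polynomials of degree at most three in the entries of $(4\pi Y)^{-1}$.
\end{proposition}

\begin{proof}
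We may assume that the class contains some $a_0\det(Z+R_0)$ with $R_0\in\cJ$. Its elements in $\mathcal C$ are the $a\det(Z+R)$ with $a\equiv a_0$ and $R\equiv R_0$ modulo $N_1$, and $\den R\mid a$. The covolume of $\cJ$ is $|D/4|^{3/2}$. Put $u=\kappa+2\sigma$. By Poisson summation, the coefficient of $e(\tr HX)$ is
\begin{equation}\label{e:coef}
\frac{e(\tr HR_0)\det Y^\sigma}{N_1^9\,|D/4|^{3/2}}\ \Xi(\kappa+\sigma,\sigma)\sum_\pm(\pm1)^\kappa\sum_{n\equiv\pm a_0\,(N_1)}c(n)n^{-u},
\end{equation}
where
\begin{align*}
\Xi(\alpha,\beta)&=\int\det(X+iY)^{-\alpha}\det(X-iY)^{-\beta}e(-\tr HX)\,dX,\\
\sum c(n)n^{-u}&=\prod_{q\nmid N_1}F_q(N_1H,q^{-u})\prod_{0\le i<n_0}L^{N_1}(u-3-i,\chi_i).
\end{align*}
The last sum in~\eqref{e:coef} is a finite combination of products over $i<n_0$ of partial zeta functions $\zeta_i(u-3-i)$. Here $\zeta_i(z)=\sum\chi_i(n)n^{-z}$, summed over one class modulo $N_1$.

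Let $H$ have $n_+$ positive and $n_-$ negative eigenvalues, and put $\Gamma_n(z)=\prod_{0\le i<n}\pi^i\Gamma(z-i)$. By Shimura~\cite{shi82},
\begin{equation}\label{e:xi1}
\Xi(\alpha,\beta)=\frac{\Gamma_{n_0}(\alpha+\beta-3)}{\Gamma_{n_++n_0}(\alpha)\,\Gamma_{n_-+n_0}(\beta)}\times(\text{an entire function of }\alpha,\beta).
\end{equation}
For $H\ge0$, the same paper gives
\begin{equation}\label{e:xi2}
\Xi(\kappa,\beta)=c_\kappa e^{-2\pi\tr HY}\frac{(2\pi i)^{3\beta}}{\Gamma_3(\beta)}\int_{U>0}e^{-4\pi\tr UY}\det(U+H)^{\kappa-3}\det U^{\beta-3}dU,
\end{equation}
with $c_\kappa=2^{-6}(-2\pi i)^{3\kappa}/\Gamma_3(\kappa)$. Note that $\pi^{3-3\kappa}c_\kappa$ is almost integral.

Each product $\Gamma(u-3-i)\zeta_i(u-3-i)$ has at most a simple pole at $\sigma=0$. For $i=0$ it has none if $\kappa\ge5$. On the other hand, $\Gamma_{n_-+n_0}(\sigma)^{-1}$ vanishes to order $n_-+n_0$. So every coefficient is regular at $\sigma=0$, and therefore so is $E$. The coefficient vanishes there if $n_->0$, or if $n_0>0$ and $\kappa\ge5$. Three cases remain.

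If $H>0$, then $\Xi(\kappa,0)=c_\kappa\det H^{\kappa-3}e^{-2\pi\tr HY}$. By Lemma~\ref{l:siegel}, each term $c(n)n^{-3}(\det H/n)^{\kappa-3}$ is almost integral.

If $H\ge0$ is singular and $\kappa=3$, then~\eqref{e:xi1} and~\eqref{e:xi2} show that $\Xi(3+\sigma,\sigma)$ tends to $2^{-n_0}c_3e^{-2\pi\tr HY}$. For $j=0,1,2$, the values $\zeta_i(-j)$ are given by Bernoulli polynomials, and those that occur here and below lie in $(12D)^{-1}\Z[1/N_1]$. Now use Lemma~\ref{l:siegel}.

Finally let $H\ge0$ be singular and $\kappa=4$. The integral in~\eqref{e:xi2}, divided by $\Gamma_3(\beta)$, equals $\det(H-\nabla)\det(\cdot)^{-\beta}$ evaluated at $4\pi Y$. With $R=(4\pi Y)^{-1}$, this is
$$\beta\,Q+O(\beta^2),\qquad Q=\tr(H^\#R)-\tr(HR^\#)+2\det R .$$
By~\eqref{e:xi1}, $\Xi(4+\sigma,\sigma)=2^{1-n_0}\sigma\,c_4\,Q\,e^{-2\pi\tr HY}+O(\sigma^2)$. The function $\zeta_0$ has residue $1/N_1$ at $1$, and the other $\zeta_i$ are evaluated at $0$ and $-1$. Since $n_0\ge1$, the polynomial $F_p(N_1H,p^{-4}X)$ is almost integral. This completes the proof.
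\end{proof}

\subsection{Holomorphic projection}
The following lemma is needed only for $\kappa=4$, that is, for $m=1$. For $\kappa\ne4$ we let $\mathfrak A$ be the identity.

\begin{lemma}\label{l:proj}
Let $\kappa=4$. There is a projection $\mathfrak A$ from nearly holomorphic modular forms on $\H$ of weight $(\rho,\ell)$ and degree at most $\nu+3$ to holomorphic ones. It commutes with $\bG$ and preserves inner products with holomorphic cusp forms. It takes forms whose Fourier coefficients are almost integral polynomials in $(4\pi y)^{-1}$ to almost integral forms, provided that the level is prime to $p$.
\end{lemma}

\begin{proof}
The centre of the enveloping algebra has three generators which act on holomorphic forms of weight $(k_1',k_2';\ell')$ by
$$(k_1'-1)^2+(k_2'-2)^2,\qquad(k_1'-1)^2(k_2'-2)^2,\qquad(\ell'-1)^2 .$$
They are formally self-adjoint. They are polynomials over $\Z[1/6]$ in a Chevalley basis, as one sees by using traces of powers of the generic matrix. The raising and lowering operators, suitably scaled, act on expansions in $(4\pi y)^{-1}$ with $\Z[1/2]$-coefficients in the entries of the Fourier index~\cite[\S\S13--14]{shi00}. So the generators preserve almost integrality.

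They also preserve the filtration by degree. The lowering operators embed each graded piece of positive degree in a sum of spaces of holomorphic forms. The weights $(k_1',k_2';\ell')$ that occur differ from $(k_1,k_2;\ell)$, and satisfy $k_i'\le k_i$, $\ell'\le\ell$ and $\ell'\equiv\ell\pmod2$. Such a space is zero unless $\ell'\ge0$ and either $k_2'\ge1$ or $k_1'=k_2'=0$; see~\cite{fre}.

We have $k_2,\ell\ge4$. So for each remaining weight, one of the three eigenvalues differs from its value at $(k_1,k_2;\ell)$. If $p>2k_1$, one of them differs modulo $p$. Indeed, the squares of $0,\dots,k_1-1$ are distinct modulo $p$, and the factors of $\frac14(\ell-\ell')(\ell+\ell'-2)$ are less than $p$.

For each such weight, take the linear polynomial in that generator which is $0$ at that weight and $1$ at $(k_1,k_2;\ell)$. Let $\mathfrak A$ be the product of their $(\nu+3)$-th powers.
\end{proof}

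\begin{proposition}\label{p:integral}
The series $E(Z,\sigma;\Phi_t)$ is regular at $\sigma=0$. If $\xi$ is almost integral, then
$$\mathcal E_t=\pi^{3-3\kappa}\,\mathfrak A\,\DD_\xi E(\cdot,0;\Phi_t)$$
is an almost integral holomorphic modular form on $\H$.
\end{proposition}

\begin{proof}
For $R=(4\pi Y)^{-1}$ we have $(2\pi i)^{-1}\nabla_{ij}R_{kl}=R_{kj}R_{il}$. Also, only finitely many $H\ge0$ contribute to each Fourier coefficient of the restriction to $\H$. So the statement holds with $\Phi_t$ replaced by any function $\Phi$ as in Proposition~\ref{p:fourier}. By covariance and the $q$-expansion principle, it holds for the $\bG$-translates of these functions.

A class is such a translate as soon as $w(S)$ is invertible modulo $N_1$ for some integral diagonal $S$. Indeed, applying $\nn(S)$ and then the inversion makes $w_3=\pm w(S)$. If $N>1$, every class modulo $N'$ in the support of $\Phi_t$ has this property, since $w(\diag(0,0,n))\equiv tn+w_0$.

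Let $N=1$. Choose a prime $q\nmid pD$ which is inert in $K$ and generates $\Z_p^\times$ topologically. If $p=2$, we require $q\equiv\pm3\pmod8$ instead of the second condition. Such primes exist by Dirichlet's theorem. Then $E(Z,\sigma;1)$ is the sum of the series for the non-zero classes modulo $q$, divided by
$$(1-q^{-u})(1+q^{1-u})(1-q^{2-u}).$$
Since $3\le\kappa\le k_1$, the inverse of this factor at $u=\kappa$ is almost integral.

Suppose that $w\in W\cap\mathcal C$ vanishes modulo $q$ on all diagonal $S$. Then $w_0$, $w_3$ and the diagonal entries of $w_1,w_2$ vanish modulo $q$. The relations $w_2^\#=w_3w_1$ and $w_1^\#=w_0w_2$ show that the other entries have norm divisible by $q$. As $q$ is inert, $w\in qW$. So every non-zero class meeting $\mathcal C$ is a translate of the required kind.
\end{proof}

\section{Integrality of the critical values}\label{s:main}

\subsection{Fourier coefficients modulo $p$}
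The passage to half-integral weight in the next proof is modelled on Saha~\cite{sahafund}; compare B\"ocherer--Das~\cite{bd}. For small $p$ one cannot always arrange that $p\nmid\det T$. Igusa's form of weight $35$ is an example, with $p=23$; see~\cite{kkn}.

\begin{lemma}\label{l:modp}
Let $F\in S_\rho(\Gamma^*(N),\omega)$ be any non-zero form with algebraic coefficients. Let $\val$ be a valuation of $\overline\Q$ with $\val(p)=1$, and let $\val(F)$ be the least valuation of a coefficient of $F$. Then there are an admissible $T$ and a form $F'$, obtained from $F$ by a translation and a product of operators $T(q)$, such that
$$\val\,a(F',T)\le\val(F)+O(1).$$
\end{lemma}

\begin{proof}
We begin with a reduction. Suppose that $\val\,a(F,S)\le\eta$. After a translation, $S$ is half-integral. If $S$ is divisible by a prime $q\mid N$, we remove this factor by another translation. If $S=qS'$ with $q\nmid N$, then one of the other coefficients in~\eqref{e:Tq} for $S'$ has valuation at most $\eta$. Repeating this, we reach a primitive index and a coefficient of valuation at most $\eta$. The $p$-part of the determinant never increases.

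So we may assume that $\val\,a(F,T)\le\eta$ for a primitive $T$, where $\eta$ is the original value of $\val(F)$ and $F$ now has level $N'$. Choose a primitive $y\in\Z^2$ such that $p\nmid T[y]$ and the value of the polynomial $a(F,T)$ at $y$ has valuation at most $\eta+O(1)$. For $p>r+1$ this is possible with no loss, because a non-zero binary form of degree $r+2$ cannot vanish on $\mathbb P^1(\mathbb F_p)$. For smaller $p$, use Lagrange interpolation in one residue class. After a translation, $y=(0,1)$.

Let $\phi(\tau,z)$ be the Fourier--Jacobi coefficient of index $T_{22}$ of the function $F(Z)(0,1)$. Then $\phi(\tau,N'z)$ is a Jacobi cusp form on $\Gamma(N')$ of weight $k_2$ and index $j=T_{22}N'^2$, and $p\nmid j$. Scale it so that the least valuation of its coefficients is zero. It suffices to find a unit coefficient whose index $S$ has the $p$-part of $\det S$ less than $2k_1$, and then to repeat the reduction.

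Write $\phi(\tau,N'z)=\sum_{\mu\bmod 2j}h_\mu(\tau)\theta_\mu(\tau,z)$. The exponents in the expansions of the $h_\mu$ are the numbers $\det S/T_{22}$. Katz~\cite{katz} proves that a modular form in characteristic $p$, of level prime to $p$, whose exponents are all divisible by $p$, is a $p$-th power times a power of the Hasse invariant. So if it is non-constant of weight $k$ and its exponents are all divisible by $p^e$, then $p^e\le k$.

For odd $p$, choose $h_\mu$ with non-zero reduction and apply this to $h_\mu^2$. That is a cusp form of weight $2k_2-1$ on $\Gamma(4jN')$, so we are done.

Let $p=2$. If $h_\mu$ has non-zero reduction for some odd $\mu$, then the corresponding $4\det S$ is odd and we are done. Otherwise take an even $\mu$ with non-zero reduction. The Weil representation of index $j$ is the tensor product of a two-dimensional unitary representation and one which is trivial on $\Gamma(j)$. So
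$$h_\mu(\tau)\theta_0(\tau,0)+h_{\mu+j}(\tau)\theta_j(\tau,0)$$
has weight $k_2$ and odd level $jN'$. It is congruent to $h_\mu$ modulo $2$, and Katz's theorem applies again.
\end{proof}

\subsection{An integral kernel}
We return to the assumptions of Subsection~\ref{s:assume}.

\begin{theorem}\label{t:kernel}
There is a positive integer $C$, depending only on $k_1$ and divisible only by primes less than $2k_1$, with the following property. Let $\fa\in(\Z/N)^\times$. Let $\lambda$ be the linear form on $S_\rho(\Gamma,\omega)$ given by one coordinate of one Fourier coefficient. Then there is a form $\cK\in M_\rho(\Gamma,\omega)\otimes M_\ell(\Gamma',\omega')$, with Fourier coefficients in $\Zb[1/N]$, such that
$$\langle F\otimes g,\cK\rangle=C\,\pi^{-d}L(m,F\times g;\fa)\,\lambda(F)\,b(1)$$
for all cusp eigenforms $F$ and $g$ with $b(1)\neq0$. In particular, these $L$-values are finite.
\end{theorem}

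\begin{proof}
Fix $p\nmid N$. It suffices to find an almost integral $\cK$ which satisfies the identity with $C=1$. Indeed, let $C$ be the product of the resulting powers $p^{O(1)}$. By bounded denominators, for each $p\nmid N$ the statement holds with $C$ replaced by $Cn_p$, for some integer $n_p$ prime to $p$. These integers generate the unit ideal of $\Z[1/N]$.

Traces preserve integrality at $p$. So we may assume $\Gamma=\Gamma^*(N)$ and $\Gamma'=\Gamma_0(N)$. For a character $\chi$ modulo $N$, put
$$g_\chi=\sum\chi(n)b(n)e(n\tau)\in S_\ell(\Gamma_0(N^2),\omega'\chi^2).$$

\emph{Step 1: finiteness.} The Hecke eigenspaces are defined over $\overline\Q$. By Lemma~\ref{l:modp}, some translate of an algebraic eigenform $F$ has a non-zero coefficient at an admissible $T$. Choose these with $|D|$ minimal, and apply Theorem~\ref{t:pullback} to this translate and $g_\chi$. Only the term $e=1$ remains. By Propositions~\ref{p:arch} and~\ref{p:integral}, $L^N(s,F\times g\times\chi)$ is regular at $s=m$.

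\emph{Step 2: admissible coefficients.} Call a linear form $\lambda$ \emph{good} if, for every $\fa$, the identity with $C=1$ holds for some $\cK$ with coefficients in $\Zb_{(p)}$. The good forms are a $\Zb_{(p)}$-module. It is stable under composition with $T(q)$, because the adjoint of $T(q)$ is $\overline\omega(q)T(q)$.

Let $T$ be admissible, let $\gamma$ be a translation, and let $\theta$ be a linear form on $V$ with coefficients in $\Zb_{(p)}$. We claim that $p^{O(1)}$ times the form $F\mapsto\theta(a(F|\gamma,T))$ is good.

By~\eqref{e:Zunit}, there is an almost integral $\xi$ with $\theta=(\,\cdot\,,\pi^{d+3-3\kappa}Z_\infty(0)\xi)$. For $N'$ large, Theorem~\ref{t:pullback} and Lemma~\ref{l:proj} give
\begin{multline}\label{e:chi}
\Big\langle F|\gamma\otimes g_\chi,\ \sum_t\overline{\epsilon\chi^2}(t)\,\mathcal E_t\Big\rangle_{\bG^*(N')}\\
=\iota N'^4\pi^{-d}\,b(1)\,L^N(m,F\times g\times\chi)\sum_e\mu(e)\,\epsilon\chi^2(e)\,\lambda_e(F).
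\end{multline}
Here, writing $M_e=\Z^2v_e$ with $\det v_e=1/e$,
$$\lambda_e(F)=\theta\Big(e^{k_2-\kappa}\,\mathrm{Sym}^r(v_e^{-1})\,a(F|\gamma|[v_e],\ v_eTv_e^t)\Big).$$

Let $\Pi_\fa$ be the operator which keeps the terms $e(n\tau)$ with $n\in\Z$ and $n\equiv\fa\pmod N$. It is self-adjoint and preserves integrality. The twisting operator $\sum\overline\chi(\fa)\Pi_\fa$ is the adjoint of $g\mapsto g_\chi$. It takes forms of character $\epsilon\chi^2$ on $\bG^*(N')$ to forms of character $\epsilon$ on $\bG^*(N'')$, for a higher power $N''$ of $N$. The index of one of these groups in the other is prime to $p$.

Multiply~\eqref{e:chi} by $\overline\chi(\fa)$ and average over $\chi$. Up to that index, the left side becomes the inner product on $\bG^*(N'')$ of $F|\gamma\otimes g$ with
$$\sum_t\overline\epsilon(t)\,\Pi_{\fa t^{-2}}\,\mathcal E_t .$$
This form is almost integral by Proposition~\ref{p:integral}. Apply $\gamma^{-1}$ in the first variable, enlarging $N''$ if necessary, and take the trace to $\Gamma\times\Gamma'$. We obtain an almost integral $\cK$ with
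$$\langle F\otimes g,\cK\rangle=\pi^{-d}\,b(1)\sum_e\mu(e)\epsilon(e)\,L(m,F\times g;\fa e^{-2})\,\lambda_e(F).$$

Let $p^c$, with $c=O(1)$, clear the denominators of all the forms $\cK$ obtained in this way. We have $k_2\ge\kappa$, and $v_e^{-1}$ is integral. So for $e>1$ the form $\lambda_e$ is of the same type as $\lambda_1$, for an admissible matrix of smaller determinant. By induction on $|D|$, with the same $c$ throughout, $p^c\lambda_1$ is good. This proves the claim.

\emph{Step 3: all coefficients.} Let $\Lambda$ be the $\Zb_{(p)}$-module spanned by the forms of Step~2 composed with products of the $T(q)$. It has generators defined over a single number field. By Lemma~\ref{l:modp}, for every valuation above $p$ and every algebraic $F$, some $\lambda'\in\Lambda$ satisfies
$$\val\lambda'(F)\le\val(F)+O(1)\le\val\lambda(F)+O(1).$$
By duality for lattices over discrete valuation rings, $p^{O(1)}\lambda\in\Lambda$. Hence $p^{O(1)}\lambda$ is good.
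\end{proof}

\subsection{The main result}
Let $C$ be as in Theorem~\ref{t:kernel}.

\begin{theorem}\label{t:main}
Let $F\in S_\rho(\Gamma,\omega)$ and $g\in S_\ell(\Gamma',\omega')$ be eigenforms away from $N$. Suppose that the Fourier coefficients of $F$ generate the unit ideal of $\Zb$, and that $b(1)=1$. Then for every $\fa\in(\Z/N)^\times$,
$$C\,\pi^{-d}L(m,F\times g;\fa)\in\Zb[1/N]\cdot\Omega(F)\,\Omega(g).$$
\end{theorem}

\begin{proof}
The integral forms make up a saturated submodule of the module of formal Fourier series. So each $\cK$ in Theorem~\ref{t:kernel} is a $\Zb[1/N]$-combination of products $G\otimes g'$ of forms with coefficients in $\Zb$. Hence $C\pi^{-d}L(m,F\times g;\fa)\lambda(F)$ lies in the stated module for every $\lambda$. The numbers $\lambda(F)$ generate the unit ideal.
\end{proof}

\begin{corollary}\label{c:main}
Suppose in addition that $g$ is a newform and that $\Omega(F)\subset\overline\Q\langle F,F\rangle$. Define $\mathcal A(\chi)$ as in the introduction. Then $\mathcal A(\chi)\in\Zb[1/N]$. If $\chi\equiv\chi'$ modulo an ideal $I$ of $\Zb[1/N]$, then $\mathcal A(\chi)\equiv\mathcal A(\chi')\pmod I$.
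\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}, $\mathcal A(\chi)=\sum_\fa\chi(\fa)\mathcal A_\fa$, where the $\mathcal A_\fa\in\Zb[1/N]$ do not depend on $\chi$.
\end{proof}

\textbf{Remark.} Take $F$, $g$ and the numbers $A(F,g;k)$ as in~\cite{saha}, with $F$ scaled as above. Let $N$ be the product of the two levels and let $m=\frac\ell2-k$. The Petersson norms in~\cite{saha} are ours divided by integers. So the corollary shows that
$$\eta_F\,\eta_g\,A(F,g;k)\prod_{q\mid N}L_q(m,F\times g)^{-1}$$
is integral at every prime $p>2\ell$ not dividing $N$. This holds for all $1\le k\le\frac\ell2-1$, without the assumption on fundamental Fourier coefficients.

\begin{thebibliography}{99}

\bibitem{and} A.~N. Andrianov. \emph{Quadratic forms and Hecke operators}. Springer, 1987.

\bibitem{bd} S. B\"ocherer and S. Das. On Fourier coefficients of elliptic modular forms mod $\ell$ with applications to Siegel modular forms. \emph{Manuscripta Math.}, 167, 2022.

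\bibitem{bh} S. B\"ocherer and B. Heim. Critical values of $L$-functions on $\mathrm{GSp}_2\times\mathrm{GL}_2$. \emph{Math. Z.}, 254, 2006.

\bibitem{chen} S.-Y. Chen. On critical values of the tensor product $L$-functions for $\mathrm{GSp}_4\times\mathrm{GSp}_4$. arXiv:2110.06261.

\bibitem{cy} S. Cho and T. Yamauchi. A reformulation of the Siegel series and intersection numbers. \emph{Math. Ann.}, 377, 2020.

\bibitem{fc} G. Faltings and C.-L. Chai. \emph{Degeneration of abelian varieties}. Springer, 1990.

\bibitem{fk} J. Faraut and A. Kor\'anyi. \emph{Analysis on symmetric cones}. Oxford University Press, 1994.

\bibitem{fyz} T. Feng, Z. Yun and W. Zhang. Higher Siegel--Weil formula for unitary groups: the non-singular terms. \emph{Invent. Math.}, 235, 2024.

\bibitem{fre} E. Freitag. Ein Verschwindungssatz f\"ur automorphe Formen zur Siegelschen Modulgruppe. \emph{Math. Z.}, 165, 1979.

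\bibitem{fur} M. Furusawa. On $L$-functions for $\mathrm{GSp}(4)\times\mathrm{GL}(2)$ and their special values. \emph{J. Reine Angew. Math.}, 438, 1993.

\bibitem{gar} P. Garrett. On the arithmetic of Siegel--Hilbert cuspforms: Petersson inner products and Fourier coefficients. \emph{Invent. Math.}, 107, 1992.

\bibitem{har} M. Harris. Eisenstein series on Shimura varieties. \emph{Ann. of Math.}, 119, 1984.

\bibitem{hida} H. Hida. A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms I. \emph{Invent. Math.}, 79, 1985.

\bibitem{ibu} T. Ibukiyama. On differential operators on automorphic forms and invariant pluri-harmonic polynomials. \emph{Comment. Math. Univ. St. Pauli}, 48, 1999.

\bibitem{ich} T. Ichikawa. Vector-valued $p$-adic Siegel modular forms. \emph{J. Reine Angew. Math.}, 690, 2014.

\bibitem{ike} T. Ikeda. On the theory of Jacobi forms and Fourier--Jacobi coefficients of Eisenstein series. \emph{J. Math. Kyoto Univ.}, 34, 1994.

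\bibitem{juc} A. Jucys. Symmetric polynomials and the center of the symmetric group ring. \emph{Rep. Math. Phys.}, 5, 1974.

\bibitem{kar} M. Karel. Functional equations of Whittaker functions on $p$-adic groups. \emph{Amer. J. Math.}, 101, 1979.

\bibitem{katz} N. Katz. A result on modular forms in characteristic $p$. In \emph{Modular functions of one variable V}, Lecture Notes in Math. 601. Springer, 1977.

\bibitem{kkn} T. Kikuta, H. Kodama and S. Nagaoka. Note on Igusa's cusp form of weight 35. \emph{Rocky Mountain J. Math.}, 45, 2015.

\bibitem{ks} S. Kudla and W.~J. Sweet. Degenerate principal series representations for $U(n,n)$. \emph{Israel J. Math.}, 98, 1997.

\bibitem{lz} C. Li and W. Zhang. Kudla--Rapoport cycles and derivatives of local densities. \emph{J. Amer. Math. Soc.}, 35, 2022.

\bibitem{liu1} Z. Liu. $p$-adic $L$-functions for $\mathrm{GSp}(4)\times\mathrm{GL}(2)$. arXiv:2308.08533.

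\bibitem{liu2} Z. Liu. $p$-adic $L$-functions for $\mathrm{GSp}(4)\times\mathrm{GL}(2)$ II. arXiv:2406.05847.

\bibitem{lr} D. Loeffler and \'O. Rivero. Algebraicity of $L$-values for $\mathrm{GSp}_4\times\mathrm{GL}_2$ and $\mathrm{GSp}_4\times\mathrm{GL}_2\times\mathrm{GL}_2$. arXiv:2303.16114.

\bibitem{mor1} K. Morimoto. On $L$-functions for quaternion unitary groups of degree 2 and $\mathrm{GL}(2)$. \emph{Int. Math. Res. Notices}, 2014.

\bibitem{mor2} K. Morimoto. On tensor product $L$-functions for quaternion unitary groups and $\mathrm{GL}(2)$ over totally real fields: mixed weight cases. \emph{Adv. Math.}, 337, 2018.

\bibitem{pss} A. Pitale, A. Saha and R. Schmidt. Integrality and cuspidality of pullbacks of nearly holomorphic Siegel Eisenstein series. arXiv:1912.08730.

\bibitem{pol} A. Pollack. The spin $L$-function on $\mathrm{GSp}_6$ for Siegel modular forms. \emph{Compositio Math.}, 153, 2017.

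\bibitem{saha} A. Saha. Pullbacks of Eisenstein series from $GU(3,3)$ and critical $L$-values for $GSp(4)\times GL(2)$. arXiv:0904.4005.

\bibitem{sahafund} A. Saha. Siegel cusp forms of degree 2 are determined by their fundamental Fourier coefficients. \emph{Math. Ann.}, 355, 2013.

\bibitem{shi82} G. Shimura. Confluent hypergeometric functions on tube domains. \emph{Math. Ann.}, 260, 1982.

\bibitem{shi00} G. Shimura. \emph{Arithmeticity in the theory of automorphic forms}. American Mathematical Society, 2000.

\end{thebibliography}

\end{document}
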